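\documentclass[aps,pre,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Hubs, Edges and the Cost of Erasing Memories in Hopfield Complex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that a Hopfield network may suffer less from losing
its hubs than from losing equally many edges at random. We prove a sharp form of
this effect on a class of graphs that includes Barab\'asi-Albert and random
networks of large mean degree. At small tolerated error, a hub attack leaving a
fraction $p$ of the edges multiplies the recall index by $\sqrt p$, no node
attack that ignores the patterns does more harm, and random edge attack
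multiplies it by $p$. If the attacker knows the $M$ stored patterns, the
threshold for erasing one of them is a fraction $(M\ln M)^{-1/2}$ of the edges,
and any fraction much larger than $M^{-1/2}$ suffices to erase nearly all of
them at once. No node attack of comparable cost impairs recall.
\end{abstract}

\maketitle

\section{Introduction}

How much an associative memory can recall depends on the graph that carries its
synapses. For the Hopfield model~\cite{hopfield} on scale-free graphs, this
dependence has been studied by simulation (e.g.~\cite{stauffer}) and by the
replica method (e.g.~\cite{castillo,kim}). Rigorous capacity bounds are known for
complete graphs~\cite{mceliece,newman,kp88}, regular expanders~\cite{kp93} and
random graphs~\cite{bg,lv11}. L\"owe and Vermet~\cite{lv15} proved error-free
recall on certain power-law graphs with exponent above $3$, a range that excludes
the Barab\'asi-Albert model. Damage has been analyzed mainly as dilution or
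pruning of the synapses (e.g.~\cite{sompolinsky,devil,chechik}). Two questions
are left open by these works. For a given number of lost edges, is it worse to
lose neurons or separate synapses? And how few edges are enough to destroy the
memory?

Rodrigues, Barbosa and Costa~\cite{rbc} addressed the first question
numerically. They found that ordered hub removal harms Barab\'asi-Albert networks
more than random ones, but that deleting the same number of edges at random can
be more harmful still. This order is not automatic: simulations of signal
transmission in scale-free spiking networks show the opposite one~\cite{jagdev}.
We know of no proof of the effect, and of no earlier answer to the second
question for an attacker who knows the patterns.

Theorem~\ref{blind} below proves both findings of~\cite{rbc} in the limit of
small error, gives their exact size, and extends the comparison from hub removal
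to every node attack that is independent of the patterns.
Theorem~\ref{informed} shows that the gap between nodes and edges becomes
unbounded once the patterns are known. A vanishing fraction of the edges then
suffices to erase nearly the whole memory, whereas a node attack must take away a
positive fraction of them. In the fully connected network of $N$ neurons at small
linear load, slightly more than $N^{3/2}$ cuts are enough, and the exponent $3/2$
is optimal.

We first describe the model, the networks and the attacks. We then treat the
intact network, blind attacks and informed attacks in turn, and end by discussing
the results and their limits.

\section{Methodology}

Consider a simple graph on $V=\{1,\dots,N\}$ with adjacency matrix $A=(a_{ij})$,
degrees $k_i$ and mean degree $k$. The patterns $\xi^1,\dots,\xi^M$ consist of
independent fair signs. Put $\xi_i=(\xi_i^\mu)_{\mu\le M}$ and
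$w_{ij}=\ip{\xi_i}{\xi_j}$. As in~\cite{rbc}, all neurons are updated together,
\begin{equation}
\sigma_i(t+1)=\operatorname{sgn}h_i(\sigma(t)),\qquad
h_i(\sigma)=\sum_j a_{ij}w_{ij}\sigma_j ,
\end{equation}
and a neuron with zero field keeps its state. Recall of $\xi^\mu$ starts from the
cue $\sigma_i(0)=e_i\xi_i^\mu$, where the $e_i$ are independent signs with a
fixed mean $b\in(0,1]$. Unless stated otherwise, $\mu=1$.

A \emph{node attack} deletes neurons with their edges, and an \emph{edge attack}
deletes edges only. A \emph{hub attack} deletes neurons in decreasing order of
their initial degree. An attack is \emph{blind} if it is independent of the
patterns, and \emph{informed} if it may depend on them. Neither kind sees the
noise $e$.

Let $\varepsilon_t$ be the fraction of surviving neurons that are wrong at time
$t$, so that their overlap with the pattern is $1-2\varepsilon_t$. The
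\emph{recall index} $R_\varepsilon$ is the least $M$ with
$\E\varepsilon_t>\varepsilon$. Here $t$ may depend on $N$ and need only be at
least the constant $t_0$ of Proposition~\ref{intact}. The index of~\cite{rbc}
corresponds to $\varepsilon=0.1$. It also counts the deleted neurons, but with
$10\%$ of the bits flipped these stay at the threshold overlap $0.8$, so the
survivors decide that index too. Put
$\mathcal R=2\ln(1/\varepsilon)R_\varepsilon$, and write
\[
\mathcal R\simeq y\ \text{ if }\
\lim_{\varepsilon\to0}\limsup_{N\to\infty}\Big|\frac{\mathcal R}{y}-1\Big|=0,
\qquad
\mathcal R\gtrsim y\ \text{ if }\
\liminf_{\varepsilon\to0}\liminf_{N\to\infty}\frac{\mathcal R}{y}\ge1 .
\]

For $T\subset V$, let $k_i(T)$ be the number of neighbors of $i$ in $T$, and call
$v(T)=\sum_{j\in T}k_j/(Nk)$ the \emph{volume} of $T$. A sequence of graphs is
\emph{admissible with floor $d$} if $k\to\infty$, $d\asymp k$, and:
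\begin{itemize}
\item[(G1)] $\Delta:=\max_T (Nk)^{-1}\sum_i|k_i(T)-k_iv(T)|\to0$.
\item[(G2)] $v(T)\le C_0(|T|/N)^\beta+o(1)$ uniformly in $T$, for constants $C_0$
and $\beta\in(0,1]$.
\item[(G3)] For each $\delta>0$, only $o(N)$ nodes have degree below
$(1-\delta)d$.
\end{itemize}
The floor is \emph{attained} if, for each $\delta>0$, the fraction of nodes with
degree below $(1+\delta)d$ stays bounded away from zero. The mean degree may grow
arbitrarily slowly.

By (G2) and (G3), a set has $o(N)$ nodes if and only if it has volume $o(1)$. In
particular, errors whose moduli sum to $o(Nk)$ exceed $\delta k_i$ at only $o(N)$
nodes. For random quantities, $o(\cdot)$ and $O(\cdot)$ are meant in probability,
and w.h.p.\ means with probability tending to $1$. Random graphs and blind
attacks are handled by conditioning on them. The letters $c,C$ denote positive
constants, $\Phi$ is the standard normal distribution function, and
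$\|B\|_*=\max_{x,y\in[-1,1]^N}x^TBy$.

We have two architectures in mind. The \emph{random network} contains each edge
independently with probability $\gamma\le1$, where $\gamma N\to\infty$. The
\emph{Barab\'asi-Albert network}~\cite{ba} grows from a complete graph on $2m+1$
nodes. Each new node draws $m$ earlier nodes independently, with probabilities
proportional to their degrees, and parallel edges are merged at the end. We take
$m\to\infty$ and $m=o(N)$.

\section{Results}

\subsection{The intact network}

We first check that both architectures are admissible. For fixed $m$, estimates
like those in part (iii) below are due to Rybarczyk and Sulkowska~\cite{rs}. We
include a proof that allows $m$ to grow.

\begin{lemma}\label{graphs}
(i) If $A'$ arises from $A$ by keeping each edge independently with probability
$p$, and $pk\to\infty$, then $\|A'-pA\|_*=O(N\sqrt{pk})$.

(ii) The random network is admissible with attained floor $\gamma N$. It has
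$\Delta=O(k^{-1/2})$ and $v(T)=|T|/N+o(1)$.

(iii) The Barab\'asi-Albert network is admissible with attained floor $m$. With
$\kappa=m^{-1/2}+(m/N)^{1/2}$, it has $\Delta=O(\kappa)$ and
$\sum_i|k_i-m\sqrt{N/i}|=O(\kappa Nm)$.
\end{lemma}

\begin{proof}
For sign vectors $x,y$, the variable $x^T(A'-pA)y$ is a sum of independent
centered terms bounded by $2$, with total variance at most $2pNk$. Bernstein's
inequality and a union bound over the $4^N$ pairs give (i). Applying (i) to the
complete graph gives (ii).

For (iii), let $D_i(n)$ be the degree of $i$, with multiplicity, when there are
$n$ nodes. Node $i$ is then drawn with probability $\pi_i(n)=D_i(n)/(2mn)$. For
$i>2m+1$ put
\[
\Pi_i(n)=\prod_{l=i}^{n-1}\Big(1+\frac1{2l}\Big)=\sqrt{n/i}\,\big(1+O(1/i)\big).
\]
The martingale $D_i(n)/\Pi_i(n)$ starts at $m$. Its increments have variances at
most $m/(2n\Pi_i(n))$, which sum to $O(m)$. Hence
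$\E|\pi_i(n)-1/(2\sqrt{in})|=O((m\,i\,n)^{-1/2})$. The identity
$\sum_i\pi_i(n)=1$ controls the initial nodes, and we obtain
\begin{equation}\label{pi}
\E\sum_{i\le n}\Big|\pi_i(n)-\frac1{2\sqrt{in}}\Big|
=O\big(m^{-1/2}+(m/n)^{1/2}\big).
\end{equation}

Before merging, $x^TAy$ minus its compensator is a martingale with at most $Nm$
bounded increments, one per draw. By Azuma's inequality and a union bound it is
$O(N\sqrt m)$, uniformly over sign vectors. Given the past, merging removes on
average at most $\min(z,z^2)$ of the edges from $n+1$ to $i$, where
$z=m\pi_i(n)$. This function of $z$ is $2$-Lipschitz and at most $z^{3/2}$, so by
(\ref{pi}) the total loss is $O(\kappa Nm)$. Together with (\ref{pi}), these
bounds give
\[
\big\|A-\big(m/(2\sqrt{ij})\big)_{i,j}\big\|_*=O(\kappa Nm).
\]
The comparison matrix has rank one, which gives $\Delta=O(\kappa)$. Its row sums
give the degrees, and hence the attained floor $m$ and (G2) with $\beta=1/2$.
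\end{proof}

The vectors $\eta_i=(\xi_i^1\xi_i^\mu)_{\mu\ge2}$ are independent and uniform.
Put $X_i(T)=\sum_{j\in T}a_{ij}\ip{\eta_i}{\eta_j}$. If $\sigma$ is wrong exactly
on $T$, then
\begin{equation}\label{field}
\xi_i^1h_i(\sigma)=k_i+X_i(V)-2k_i(T)-2X_i(T).
\end{equation}
Following the strategy of Koml\'os and Paturi~\cite{kp88,kp93}, we control all
small error sets at once, so that correlations between time steps do not matter.

\begin{lemma}\label{cross}
Let the graphs be admissible and $M\le2d$. For each $\delta>0$ and every
sufficiently small fixed $x>0$, w.h.p.\ every set $T$ with $|T|\le xN$ satisfies
$2k_i(T)+2|X_i(T)|\le\delta k_i$ for all but $x^{1+\beta/2}N$ nodes $i$.
\end{lemma}

\begin{proof}
Fix $T$ and split $X_i(T)$ into the terms with $j<i$ and those with $j>i$. The
first part is $\ip{\eta_i}{y_i}$, where $y_i=\sum_{j\in T,\,j<i}a_{ij}\eta_j$.

An $n\times n'$ matrix of independent fair signs has operator norm at most
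$C(\sqrt n+\sqrt{n'}+u)$ with probability at least
$1-2e^{-u^2}$~\cite[Thm.~4.4.5]{vershynin}. Apply this to the matrix formed by
the $\eta_j$ of the neighbors of $i$. Outside a set of $o(N)$ nodes that does not
depend on $T$, we get $|y_i|\le r_i:=C\sqrt{k_ik_i(T)}$.

Given $\eta_1,\dots,\eta_{i-1}$, Hoeffding's inequality bounds the probability of
the event $\{|y_i|\le r_i,\ |\ip{\eta_i}{y_i}|>zr_i\}$ by $2e^{-z^2/2}$. Let
$n=\lceil x^{1+\beta/2}N/3\rceil$. By successive conditioning, the probability
that this event occurs at $n$ nodes for some $T$ is at most
\[
(e/x)^{xN}\,(eN/n)^n\,(2e^{-z^2/2})^n .
\]
This tends to zero when $z^2=Cx^{-\beta/2}\ln(1/x)$ with $C$ large. The terms
with $j>i$ are treated in the reverse order.

By (G1) and (G2), $k_i(T)\le2C_0x^\beta k_i$ for all but $o(N)$ nodes, uniformly
in $T$. With at most $2n+o(N)$ exceptions we therefore also have
$|X_i(T)|\le2zr_i\le Cx^{\beta/4}\sqrt{\ln(1/x)}\,k_i$. For small $x$ these two
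bounds give the claim.
\end{proof}

The next lemma is the classical signal-to-noise
estimate~\cite{hopfield,mceliece}, stated as a law of large numbers.

\begin{lemma}\label{onestep}
Let the graphs be admissible, $M\to\infty$ and $H_i=\xi_i^1h_i(\sigma(0))$. For
fixed real $x$, the fraction of nodes with $H_i\le xk_i$ is
$N^{-1}\sum_i\Phi\big((x-b)\sqrt{k_i/M}\big)+o(1)$.
\end{lemma}

\begin{proof}
Take $i\ne i'$ with degrees at least $d/2$. Ignore the edge $ii'$, which
contributes $O(\sqrt M)$. Then $H_i=bk_i+O(\sqrt{k_i})+\ip{\eta_i}{y_i}$, where
$y_i=\sum_{j\ne i'}a_{ij}e_j\eta_j$. The coordinates of $y_i$ are independent
sums of fair signs, so $|y_i|^2=(1+o(1))k_iM$ and
$\sum_\mu|y_i^\mu|^3=O(Mk_i^{3/2})$. Condition on $e$ and on all $\eta_j$ with
$j\ne i,i'$. By the Berry-Esseen theorem, $(H_i-bk_i)/\sqrt{k_iM}$ and its
analogue for $i'$ converge to independent standard normals, uniformly in $i,i'$.
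The fraction thus has the stated mean and a vanishing variance.
\end{proof}

Call a trajectory that starts at the cue \emph{nearly exact} if, for each
$\delta>0$, w.h.p.\ the following holds at every step: all but $\delta N$ of the
neurons with $|h_i(\sigma(t))|>\delta k_i$ take the sign of $h_i(\sigma(t))$. The
true trajectory is one example.

\begin{proposition}\label{intact}
Let the graphs be admissible with floor $d$. There is $t_0=t_0(b,\beta)$ such
that, for each $\delta>0$ and all sufficiently small $\alpha>0$, every nearly
exact trajectory satisfies w.h.p.
\begin{align}
\sup_{t\ge t_0}\varepsilon_t&\le e^{-(1-\delta)/(2\alpha)}
&&\text{if }\limsup M/d\le\alpha,\label{upper}\\
\inf_{t\ge t_0}\varepsilon_t&\ge e^{-(1+\delta)/(2\alpha)}
&&\text{if }M/d\to\alpha\text{ and the floor is attained}.\label{lower}
\end{align}
Hence $\mathcal R\gtrsim d$, and $\mathcal R\simeq d$ if the floor is attained.
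\end{proposition}

\begin{proof}
It suffices to obtain the exponents up to a factor $1+O(\delta)$, for small
$\delta<b/4$. Passing to a subsequence, assume that $M/d$ converges. If the limit
is zero, Chebyshev's inequality with $\operatorname{Var}H_i\le k_iM$ replaces
Lemma~\ref{onestep} below. Put
\[
x_1=e^{-b^2/(8\alpha)},\qquad x_*=e^{-(1-2\delta)^2/(2\alpha)},\qquad
x_{t+1}=\max\big(x_*,\,x_t^{1+\beta/4}\big).
\]
We have $x_t=x_*$ as soon as $(1+\beta/4)^{t-1}\ge4/b^2$. Let $t_0-1$ be the
first such $t$.

Recall that $\Phi(-z)\le e^{-z^2/2}/2$ for $z\ge0$. Lemma~\ref{onestep} with
$x=b/2$ gives $\varepsilon_1\le x_1$. The same lemma for a noiseless cue shows
that $k_i+X_i(V)\le2\delta k_i$ on a fraction at most $x_*/2+o(1)$ of the nodes.
If $\varepsilon_t\le x_t$, then (\ref{field}) and Lemma~\ref{cross} give, for
small $\alpha$,
\[
\varepsilon_{t+1}\le x_*/2+x_t^{1+\beta/2}+o(1)\le x_{t+1}.
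\]
Only finitely many values $x_t$ occur, so w.h.p.\ this holds for all $t$
together. This proves (\ref{upper}).

Under the hypotheses of (\ref{lower}), Lemma~\ref{onestep} gives
$k_i+X_i(V)\le-3\delta k_i$ on a fraction at least
$c_\delta\Phi\big(-(1+3\delta)\sqrt{(1+\delta)/\alpha}\big)-o(1)$ of the nodes,
where $c_\delta>0$ does not depend on $\alpha$. At each time $t\ge t_0$, all but
$(x_*^{1+\beta/2}+o(1))N$ of these nodes are wrong. For small $\delta$ we have
$(1+3\delta)^2(1+\delta)<(1+\beta/2)(1-2\delta)^2$, so the exceptions are
negligible as $\alpha\to0$. This proves (\ref{lower}). The claims on $\mathcal R$
follow by taking $\alpha=(1\mp2\delta)/(2\ln(1/\varepsilon))$ in the two bounds.
\end{proof}

\subsection{Blind attacks}

\begin{theorem}\label{blind}
Let the graphs be admissible with attained floor $d$, so that
$\mathcal R\simeq d$ before the attack. Suppose that a blind attack leaves a
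fraction $p+o(1)$ of the edges, where $0<p<1$. Then:
\begin{itemize}
\item[(a)] every node attack gives $\mathcal R\gtrsim\sqrt p\,d$;
\item[(b)] hub attack and random node attack give $\mathcal R\simeq\sqrt p\,d$;
\item[(c)] random edge attack gives $\mathcal R\simeq p\,d$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V'$ be the set of survivors of a node attack. By (G1), the remaining
fraction of edges is
\[
(Nk)^{-1}\sum_{i\in V'}k_i(V')=v(V')^2+o(1).
\]
Thus $v(V')\to\sqrt p$, and (G2) gives $|V'|\ge cN$. By (G1) again, the new
degrees $k_i(V')$ differ from $\sqrt p\,k_i$ by $o(Nk)$ in total. A set
$T\subset V'$ therefore has new volume $v(T)/\sqrt p+o(1)$. It follows that the
damaged graphs satisfy (G1)--(G3), with the same $\beta$ and with floor
$\sqrt p\,d$. Proposition~\ref{intact} gives (a).

A hub attack leaves the $|V'|$ nodes of smallest degree. A random node attack
w.h.p.\ leaves a positive fraction of the nodes with degree below $(1+\delta)d$.
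In both cases the new floor is attained, which gives (b).

If edges are kept independently with probability $p$, Lemma~\ref{graphs}(i) shows
that the damaged graphs are admissible with attained floor $pd$. Prescribing the
number of kept edges changes only $o(Nk)$ of them in the natural coupling. This
gives (c).
\end{proof}

In a Barab\'asi-Albert network, the largest volume of $fN$ nodes is
$\sqrt f+o(1)$, by Lemma~\ref{graphs}(iii), and the hubs attain it. A random set
of $fN$ nodes has volume $f+o(1)$, as does every such set in a random network.
Table~\ref{tab} lists the consequences.

\begin{table}[h]
\caption{Limiting factor that multiplies the recall index when a fraction $f$ of
the nodes, or the matching number of edges, is removed.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Network & Random nodes & Hubs & Random edges, as many as in the hubs\\
\hline
Random & $1-f$ & $1-f$ & $(1-f)^2$\\
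Barab\'asi-Albert & $1-f$ & $1-\sqrt f$ & $(1-\sqrt f)^2$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Informed attacks}

An attack has \emph{budget} $\theta=\theta(N)$ if it removes at most a fraction
$\theta$ of the edges, including those lost with deleted nodes.

\begin{theorem}\label{informed}
Let the graphs be admissible with floor $d$. Let $M\to\infty$ with
$\limsup M/d\le\alpha\le1$, and consider informed attacks with budget $\theta$.
\begin{itemize}
\item[(a)] The bounds (\ref{upper}) and (\ref{lower}) remain valid after every
node attack with $\theta\to0$, and after every edge attack with
$\theta\sqrt{M\ln M}\to0$.
\item[(b)] If $\theta\sqrt{M\ln M}\to\infty$, some edge attack erases a chosen
pattern: w.h.p.\ the trajectory from its cue has overlap $o(1)$ with it,
uniformly in $t\ge1$.
\item[(c)] If $\theta\sqrt M\to\infty$, there is a single edge attack with the
following property. For every $\mu$, with probability at least
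$1-Ce^{-c/\alpha}-o(1)$, the trajectory from the cue of $\xi^\mu$ has overlap
$o(1)$ with $\xi^\mu$, uniformly in $t\ge3$. Here $c,C$ depend only on $b$. In
particular, if $M=o(d)$, all but $o(M)$ patterns are erased.
\item[(d)] Suppose that $M^5\le k$ and $M^2\Delta\to0$. After any edge attack,
w.h.p.\ all but $768\,\theta M^{3/2}$ patterns are recalled with overlap
$1-o(1)$, uniformly in $t\ge1$. In this range the scale $M^{-1/2}$ in (c) is
therefore optimal.
\end{itemize}
\end{theorem}

By Lemma~\ref{graphs}, part (d) covers random networks with $M^5\le k$ and
Barab\'asi-Albert networks with $M^5\le\min(m,N/m)$.

\begin{proof}[Proof of (a)]
We show that the damaged trajectory is nearly exact for the intact network. A
deleted set $U$ of nodes has $v(U)\le\theta$, so $|U|=o(N)$. Give its neurons
arbitrary states. The field lost by a survivor $i$ is a difference of two
quantities $k_i(T)+X_i(T)$ with $T\subset U$, and Lemma~\ref{cross} applies to
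these with arbitrarily small $x$.

For an edge attack, let $\hat h$ be the damaged field. For every state $\sigma$,
\[
\sum_i|\hat h_i(\sigma)-h_i(\sigma)|\le2\theta Nk\sqrt{M\ln M}
+\sum_{i,j}a_{ij}|w_{ij}|\,\one\{|w_{ij}|>2\sqrt{M\ln M}\}.
\]
By Hoeffding's inequality the last sum has mean at most $2Nk/M$. The right side
is thus $o(Nk)$.
\end{proof}

The attacks in (b) and (c) use deletions to write a new, stronger attractor into
the network. That dilution alone can store information was observed for the
perceptron in~\cite{lopez}. We need a bound that holds for all states at once,
and obtain it by symmetrization, in the spirit of~\cite{rv}.

\begin{lemma}\label{kernel}
Let $\zeta,\zeta',\zeta_1,\dots,\zeta_N$ be independent and identically
distributed on a finite set, and let $\varphi$ be a real kernel. Put
$\rho=\sup_{|y|,|y'|\le1}\E[y(\zeta)\varphi(\zeta,\zeta')y'(\zeta')]$ and
$\Sigma^2=\E\varphi(\zeta,\zeta')^2$. For every graph,
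\[
\E\big\|(a_{ij}\varphi(\zeta_i,\zeta_j))_{i,j}\big\|_*
\le C(\rho Nk+\Sigma N\sqrt k).
\]
\end{lemma}

\begin{proof}
Let $Y_l$ be independent random functions on a finite set with a measure $\nu$.
Symmetrization, the contraction principle~\cite[Thm.~4.12]{lt} and the
Cauchy-Schwarz inequality give
\begin{equation}\label{sym}
\E\sup_{|y|\le1}\sum_l\Big|\int Y_l\,y\,d\nu\Big|
\le\sup_{|y|\le1}\sum_l\E\Big|\int Y_l\,y\,d\nu\Big|
+C\int\Big(\sum_l\E Y_l^2\Big)^{1/2}d\nu .
\end{equation}
The decoupling inequality~\cite{delapena} states that
$\E\|\sum_{i\ne j}F_{ij}(\zeta_i,\zeta_j)\|\le
C\,\E\|\sum_{i\ne j}F_{ij}(\zeta_i,\zeta_j')\|$ for functions $F_{ij}$ with
values in a normed space, where $(\zeta_j')$ is an independent copy of
$(\zeta_j)$. We may thus work with the entries
$a_{ij}\varphi(\zeta_i,\zeta_j')$.

Given $(\zeta'_j)$, the rows are independent. Apply (\ref{sym}) to them, with
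counting measure. The last term has mean at most $C\Sigma\sum_j\sqrt{k_j}$. The
first term on the right is at most
\[
\sum_i\sup_{x\in[-1,1]^N}\E_\zeta\Big|\sum_ja_{ij}x_j\varphi(\zeta,\zeta_j')\Big|
=\sum_i\sup_{|y|\le1}\sum_ja_{ij}
\big|\E_\zeta[y(\zeta)\varphi(\zeta,\zeta_j')]\big| .
\]
Now apply (\ref{sym}) for each $i$, with
$Y_j=a_{ij}\varphi(\cdot,\zeta_j')$ and $\nu$ the law of $\zeta$. The $i$th term
has mean at most $\rho k_i+C\Sigma\sqrt{k_i}$. Finally,
$\sum_i\sqrt{k_i}\le N\sqrt k$.
\end{proof}

Let $S$ be a sum of $M$ fair signs. Given $\Lambda\to\infty$ with
$\Lambda\le\ln M$, define $L$, $\lambda$ and $g$ by
\[
\Phi(-L/\sqrt M)=\frac{\Lambda}{\sqrt{M\ln M}},\qquad
\lambda=\E[S\,\one\{S>L\}],\qquad g(x)=x\,\one\{x\ge-L\}.
\]
Then $L\sim\sqrt{M\ln M}$. We use the estimate $\Prob(S>z\sqrt M)\sim\Phi(-z)$,
valid for $z=o(M^{1/6})$~\cite[Sec.~VII.6]{feller}, and Hoeffding's inequality
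for $S>2\sqrt{M\ln M}$. They give
\begin{equation}\label{cost}
\Prob(|S|>L)\sim2\Lambda/\sqrt{M\ln M},\qquad\lambda\asymp\Lambda .
\end{equation}

Let $\tau\in\{\pm1\}^N$ be a target state such that the pairs $(\xi_i,\tau_i)$
are independent and identically distributed. Put
\[
\zeta_i=\tau_i\xi_i,\qquad K_{ij}=\ip{\zeta_i}{\zeta_j}=\tau_i\tau_jw_{ij},\qquad
s_i=\tau_i\sigma_i,\qquad Q(s)=\frac1{Nk}\sum_jk_js_j .
\]
To \emph{plant} $\tau$ is to cut every edge with $K_{ij}<-L$. The expected
fraction of edges cut is at most $\Prob(|S|>L)$, and the variables $s_i$ then
evolve with couplings $a_{ij}g(K_{ij})$. Since $k_j/(Nk)\le1/k$, the variance of
$Q(s)$ is at most $1/k$ when the $s_j$ are independent signs.

\begin{lemma}\label{plant}
Under the hypotheses of Theorem~\ref{informed}, uniformly in
$s\in\{0,\pm1\}^N$,
\begin{equation}\label{planted}
\sum_i\Big|\sum_ja_{ij}g(K_{ij})s_j-\lambda k_iQ(s)\Big|=o(\lambda Nk).
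\end{equation}
\end{lemma}

\begin{proof}
On $L^2$ of the uniform cube, $\varphi(x,x')=g(\ip{x}{x'})-\lambda$ is a
convolution kernel. Its eigenvalues are the Walsh coefficients of $g(S)-\lambda$,
and the constant coefficient is zero. The function $g(S)-S$ is nonincreasing in
each sign. Each of its nonconstant coefficients is therefore bounded in modulus
by that of a first-order one, which is $|\E[(g(S)-S)S]|/M\le1$. The coefficients
of $S$ are at most $1$, so the operator has norm at most $2$.

The law of $\zeta_i$ has density at most $2$ with respect to the uniform law.
Hence $\rho\le8$ and $\Sigma^2\le4M$ in Lemma~\ref{kernel}, which gives
$\|(a_{ij}g(K_{ij}))-\lambda A\|_*=O(Nk)$. Since $\lambda\to\infty$, the claim
follows from (G1) applied to the sets $\{s=1\}$ and $\{s=-1\}$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose $\Lambda=o(\theta\sqrt{M\ln M})$. By (\ref{cost}) and Markov's inequality,
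planting respects the budget w.h.p.; if it does not, cut nothing. Fix
$q\in(0,1)$ and plant the state $\tau$ obtained by multiplying the bits of
$\xi^1$ by independent signs of mean $q$. The cue has $Q=bq+o(1)$. By
(\ref{planted}), every state with $Q\ge bq/2$ is followed by one with $Q=1-o(1)$.
So at all times $t\ge1$ the state differs from $\tau$ at $o(N)$ nodes, and its
overlap with $\xi^1$ is $q+o(1)$. Now let $q\to0$ sufficiently slowly.
\end{proof}

Planting alone does not prove (c), because no target has a large overlap with
many patterns. We add a small set of trigger neurons, which respond in the same
way to the cues of all patterns and push the other neurons toward the target.

\begin{proof}[Proof of (c)]
\emph{The attack.} Choose $\Lambda=o(\theta\sqrt M)$. Let
$\tau_i=\operatorname{sgn}\sum_\mu\xi_i^\mu$, with ties broken by fair coins.
With $Z$ standard normal, put
\[
\psi(x)=x\,\one\{0<x\le\sqrt M/2\},\qquad
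\bar\psi=\E[Z\,\one\{0<Z\le1/2\}],\qquad
u=\frac{\lambda}{2\bar\psi\sqrt M}.
\]
Place each node in a set $U$ independently with probability $u$. Keep an edge that
touches $U$ only if $0<K_{ij}\le\sqrt M/2$, and plant $\tau$ on the other edges.
The couplings of the $s_i$ become $\psi(K_{ij})$ and $g(K_{ij})$ respectively.
The expected fraction of edges cut is $O(\Lambda/\sqrt M)=o(\theta)$, so the
budget is respected w.h.p. The attack treats all patterns alike, and we may take
$\mu=1$.

\emph{The first step.} With probability $1-o(1)$, the numbers $n_\pm$ of
coordinates of $\zeta_i$ equal to $\pm1$ satisfy $|n_+-n_-|\le M^{2/3}$.
Condition on such a $\zeta_i$ and on whether $i\in U$. Let $\zeta=\tau_j\xi_j$ for
a neighbor $j$, and $K=\ip{\zeta_i}{\zeta}$. Then $|K|$ has the law of $|S|$. The
law of $\zeta$ is invariant under permutations of the coordinates. For any
function $F$, the mean $\E[F(K)\zeta^\mu]$ therefore takes only two values
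$\ell_\pm(F)$, according to whether $\zeta_i^\mu=\pm1$.

The cue is $s_j(0)=e_j\zeta_j^1$. Thus $\tau_i\hat h_i(\sigma(0))$ is a sum of
$k_i$ independent terms, bounded in modulus by the $|K_{ij}|$, each with mean
$b\,\E[F(K)\zeta^1]$. Here $F=\psi$ if $i\in U$, and $F=(1-u)g+u\psi$ otherwise.

Suppose that $i\in U$. By the bivariate central limit theorem,
$(\ip{\zeta_i}{\xi_j},\sum_\mu\xi_j^\mu)/\sqrt M$ converges to a pair $(Z,Z')$ of
independent standard normals. Hence $(K,\sum_\mu\zeta^\mu)/\sqrt M$ converges in
law to $(Z,|Z'|)$, with bounded second moments. Since
$0\le K\psi(K)\le\psi(K)\sqrt M/2$,
\[
2n_\pm\ell_\pm(\psi)=\E\Big[\psi(K)\Big(\sum_\mu\zeta^\mu\pm K\Big)\Big]
\ge M\bar\psi\Big(\sqrt{2/\pi}-\tfrac12-o(1)\Big).
\]
So both $\ell_+(\psi)$ and $\ell_-(\psi)$ are eventually at least $\bar\psi/4$.

Suppose that $i\notin U$. The coordinates of $\zeta$ are orthonormal, because
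$\zeta^\mu\zeta^\nu=\xi_j^\mu\xi_j^\nu$. Hence $\E[K\zeta^1]=\zeta_i^1$. The
function $F_0(x)=F(x)-x$ satisfies
\[
\E F_0(K)^2\le\E[S^2\one\{|S|>L\}]+uM=o(M).
\]
Bessel's inequality gives $n_\pm\ell_\pm(F_0)^2=o(M)$, so
$\E[F(K)\zeta^1]=\zeta_i^1+o(1)$.

In both cases the terms are sub-Gaussian at scale $\sqrt M$. Their sum deviates
from its mean by $zk_i$ with probability at most
$2e^{-cz^2k_i/M}$~\cite[Thm.~2.6.2]{vershynin}. For each node with $k_i\ge d/2$,
conditionally on whether it lies in $U$, we conclude that
\begin{equation}\label{first}
s_i(1)=1\ \text{ if }i\in U,\qquad s_i(1)=\zeta_i^1\ \text{ if }i\notin U,
\end{equation}
except with probability at most $\omega=2e^{-c/\alpha}+o(1)$. The nodes with
$k_i<d/2$ have volume $o(1)$, which we absorb into $\omega$. Also $v(U)=o(1)$,
and $Q((\zeta_j^1)_j)=o(1)$ because $\E\zeta_j^1=\E|S|/M\to0$. By Markov's
inequality, $Q(s(1))\ge-1/8$ with probability $1-O(\omega)$.

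\emph{The second step.} Let $W_i=\sum_{j\in U}a_{ij}\psi(K_{ij})$. Given a vector
$\zeta_i$ as above, $W_i$ has mean $(1+o(1))\lambda k_i/2$ and variance at most
$uk_iM/4$. This variance is $o(\lambda^2k_i^2)$ when $k_i\ge d/2$. For any
$\zeta_i$ the mean is $O(\lambda k_i)$. Therefore
$\sum_i|W_i-\lambda k_i/2|=o(\lambda Nk)$.

Let $Y_i(s)\in[0,W_i]$ be the part of $W_i$ that comes from nodes with $s_j=-1$.
Apply (\ref{planted}) to $s\one_{V\setminus U}$. For $i\notin U$ we get
\begin{equation}\label{drive}
\tau_i\hat h_i(\sigma)=\lambda k_i\big(Q(s)+\tfrac12\big)-2Y_i(s)+r_i(s),
\qquad\max_s\sum_{i\notin U}|r_i(s)|=o(\lambda Nk).
\end{equation}
By (\ref{first}),
$\E\sum_iY_i(s(1))\le(\sqrt M/2)\,uNk\,\omega=O(\omega\lambda Nk)$. The nodes
with $Y_i(s(1))\ge\lambda k_i/8$ thus have expected volume $O(\omega)$. When
$Q(s(1))\ge-1/8$, the field (\ref{drive}) at the other nodes is at least
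$\lambda k_i/8+r_i$. Hence $Q(s(2))\ge3/4$ with probability $1-O(\omega)$.

\emph{Later steps.} If $Q(s)\ge3/4$, then $Y_i\le W_i$ shows that the field
(\ref{drive}) is at least $\lambda k_i/4$, up to errors of total size
$o(\lambda Nk)$. The next state then has $Q=1-o(1)$, uniformly in $s$. By
induction, $\sigma(t)$ differs from $\tau$ at $o(N)$ nodes for all $t\ge3$. The
overlap of $\tau$ with $\xi^1$ is $N^{-1}\sum_j\zeta_j^1=o(1)$.
\end{proof}

\begin{proof}[Proof of (d)]
Put $x=1/(16\sqrt M)$. Call $i$ \emph{regular} if
$\xi_i^\mu h_i(\xi^\mu)\ge7k_i/8$ for all $\mu$, and
$\sum_ja_{ij}\ip{y}{\xi_j}^4\le4k_i$ for all unit vectors $y$. By Chebyshev's
inequality, the first condition fails with probability at most $64M^2/k_i$. For
the second, note that $\E\ip{y}{\xi_j}^4\le3$, and that the tensor
$\sum_ja_{ij}(\xi_j^{\otimes4}-\E\xi_j^{\otimes4})$ has mean squared Euclidean
norm at most $k_iM^4$. It thus fails with probability at most $M^4/k_i$. The
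irregular nodes have expected volume $O(M^4/k)=o(x)$.

Suppose that a regular node $i$ loses $\theta_ik_i$ edges, and let
$\Gamma_i=\sum\xi_j\xi_j^T$, summed over its lost neighbors. By the
Cauchy-Schwarz inequality, $\Gamma_i$ has operator norm at most
$2k_i\sqrt{\theta_i}$. The field lost in the state $\xi^\mu$ is
$(\Gamma_i\xi_i)_\mu$, and $|\Gamma_i\xi_i|^2\le4k_i^2\theta_iM$. So this loss
exceeds $k_i/2$ in modulus for at most $16\theta_iM$ patterns.

Let $B_\mu$ be the set of regular nodes where this happens for $\xi^\mu$. Then
$\sum_\mu v(B_\mu)\le16\theta M$, and all but $48\theta M/x=768\,\theta M^{3/2}$
patterns have $v(B_\mu)\le x/3$. For these patterns,
\begin{equation}\label{margin}
\xi_i^\mu\hat h_i(\xi^\mu)\ge3k_i/8
\quad\text{outside a set of volume at most }x/3+o(x).
\end{equation}
Given the patterns and the attack, the field produced by the cue has mean
$b\,\hat h_i(\xi^\mu)$ and variance at most $k_iM^2$. The nodes that satisfy
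(\ref{margin}) but are wrong at time $1$ have expected volume $O(M^2/k)$. Since
$M^3/k=o(x)$, w.h.p.\ the error set at time $1$ has volume at most $x$ for all
these patterns.

It remains to show that this bound is preserved. The functions
$i\mapsto\xi_i^\nu\xi_i^{\nu'}$, $\nu<\nu'$, have a Gram matrix in $L^2(v)$ whose
mean squared Euclidean distance from the identity is at most $M^4/k$. W.h.p.\ its
operator norm is at most $2$. For any $T$ with $v(T)\le x$, put
\[
z_i=\sum_{\nu\ne\nu'}\xi_i^\nu\xi_i^{\nu'}\,
\frac1{Nk}\sum_{j\in T}k_j\xi_j^\nu\xi_j^{\nu'} .
\]
The Gram bound gives $\|z\|_{L^2(v)}^2\le16x$. Expanding $w_{ij}^2$ and applying
(G1) to the sets $\{j\in T:\xi_j^\nu\xi_j^{\nu'}=\pm1\}$ gives
\[
\sum_i\Big|\sum_{j\in T}a_{ij}w_{ij}^2-k_i\big(Mv(T)+z_i\big)\Big|
\le2M^2\Delta Nk .
\]
By Markov's inequality, both $\sum_{j\in T}a_{ij}w_{ij}^2\le3Mxk_i$ and
$k_i(T)\le2xk_i$ hold outside a set of volume at most
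\[
\frac{16x}{(Mx)^2}+\frac{2M\Delta}{x}+\frac{\Delta}{x}=o(x).
\]
Where they hold, errors on $T$ change the damaged field by at most
$2\sum_{j\in T}a_{ij}|w_{ij}|\le2\sqrt{6M}\,xk_i<3k_i/8$. By (\ref{margin}), the
next error set has volume at most $x/3+o(x)\le x$. Since $x\to0$, the overlap is
$1-o(1)$ at all times $t\ge1$.
\end{proof}

\section{Discussion and Conclusion}

The number of edges that an attack removes says little about the harm it does.
Our main conclusions are the following.

\begin{itemize}
\item \emph{Hubs against other nodes:} For a fixed number of deleted neurons, hub
attack is asymptotically the most harmful blind node attack. In Barab\'asi-Albert
networks it leaves a factor $1-\sqrt f$ of the recall index, against $1-f$ for
random deletion. For a fixed number of lost edges the two are equivalent to
leading order, so hubs matter through their volume alone.

\item \emph{Edges against hubs:} Some edges lost in a node attack join two
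deleted neurons, and the others deprive only one survivor of an input. Almost
every survivor keeps a fraction $\sqrt p$ of its inputs, against $p$ under random
edge attack. This quantifies the localization of damage proposed in~\cite{rbc}.
The ratio $p^{-1/2}$ of the two recall indices is unbounded as $p\to0$.

\item \emph{Erasing one memory:} A synapse has size about $\sqrt M$ but carries
only one unit of signal for each pattern. Selected cuts are therefore far more
effective than random ones, and the threshold budget is $(M\ln M)^{-1/2}$. A
deleted neuron takes away synapses of both signs, which largely cancel.

\item \emph{Erasing all memories:} At small load, erasing nearly all patterns
costs at most about $\sqrt{\ln M}$ times as much as erasing one. Under the
hypotheses of Theorem~\ref{informed}(d) this factor is necessary, so there are
two distinct thresholds.
\end{itemize}

These results are asymptotic and concern parallel updating.
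Theorem~\ref{blind} describes the limit of small tolerated error, and does not
give the recall index at overlap $0.8$ for the finite networks of~\cite{rbc}.
Outside the range of Theorem~\ref{informed}(d), and in particular at linear load,
we locate the threshold for erasing nearly all patterns only between
$(M\ln M)^{-1/2}$ and $M^{-1/2}$. Future work could close this gap, treat
attackers who see the weights but not the patterns, and consider spatial and
small-world networks, for which (G1) generally fails.

\end{document}
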